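# Computing diffusivities from a single trajectory of a lattice gas: sharp conditions far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigorous theory is developed for the computation of mobilities and diffusivities from density fluctuations. It covers all non-degenerate, finite-range, nearest-neighbour exclusion processes with reversible Bernoulli measures, in any dimension, whether or not they are of gradient type. The data come from one trajectory with an arbitrary initial configuration, and neither local equilibrium nor Gaussian fluctuations are assumed. The density is observed in cubes of side $\ell\gg1$, at time lag $\tau$, for a duration $T\gg\ell^2$. The method is shown to be consistent, uniformly in the initial configuration, if and only if $\tau\ll\ell^2$, $\tau\ell^d\ll T$ and, for non-gradient models, $\tau\gg1$. The error then decays algebraically. With a vanishing lag, as originally proposed, the method converges to a wrong mobility for every non-gradient model.

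## 1 Introduction

Continuum models of mass transport in alloys, electrolytes or porous media usually take the form
$$\partial_t\rho=\operatorname{div}(D(\rho)\nabla\rho).$$
The diffusivity $D$ is rarely known in closed form. It has to be inferred from particle data, preferably without first preparing an equilibrium state. When the compressibility $\chi$ is known, this amounts to finding the mobility $m=\chi D$.

Embacher, Dirr, Zimmer and Reina [1] proposed to read off $m$ from the mean square increment of a localised density field over a vanishing time lag. Their derivation assumes local equilibrium and Gaussian fluctuations, and their method uses many realisations. They also sketched a *sequential* version, based on successive snapshots of one trajectory, and left its analysis open.

The idea was extended numerically in [2, 3]; see also [4]. The closest rigorous result is due to Dirr, Wu and Zimmer [5]. For the symmetric simple exclusion process started from a slowly varying product measure, they bound the error of the exact ensemble average by $C(h+hL^{d-4}+L^{-1})$, where $h$ is the macroscopic lag and $L$ the system size. They also treat independent Brownian particles and some stochastic partial differential equations. These particle models, like the three test cases of [1], are of gradient type and have explicit mobilities.

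In this article, we determine exactly when the sequential method works for exclusion processes with general interactions in the jump rates. The result has three main features. Firstly, it includes non-gradient models, which are the ones whose mobility is not a static average. Secondly, it holds for one trajectory and every initial configuration, so that the statistical error is included and the two hypotheses of [1] are removed. Lastly, the conditions on the scales are necessary as well as sufficient. In particular, the prescription $h\to0$ of [1] has to be abandoned for non-gradient models.

That the lag should lie between a fast and a slow time scale is known for finite-dimensional diffusions [6], and is advocated on physical grounds in [4]. The further condition $\tau\ell^d\ll T$ found here is the price of being out of equilibrium. The proof combines Varadhan's non-gradient method [7, 8], in the quantitative form of Funaki, Gu and Wang [9], with the entropy production bound of [10]. The main tool is a version of the Kipnis–Varadhan inequality [11] that is local in space and time and holds for any initial law.

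Section 2 describes the models, the method and the results. Section 3 contains two estimates in terms of entropy production. The error bounds are proved in Section 4, and the necessity of the conditions in Section 5. Section 6 concludes, and the Appendix states what is needed from [9].

## 2 Lattice gases: theory and computational method

### 2.1 Particle models studied

A configuration $\eta$ assigns $\eta_x\in\{0,1\}$ to each site of the torus $(\mathbb Z/L\mathbb Z)^d$. Let $\eta^{xz}$ be $\eta$ with the contents of $x$ and $z$ exchanged, and let $\nabla_{xz}f(\eta)=f(\eta^{xz})-f(\eta)$. We write $\theta_y$ for the shift by $y$, and $b_i=\{0,e_i\}$. The generator is
$$\mathcal L=\sum_b c_b\nabla_b ,$$
where $b$ runs over nearest-neighbour bonds.

**Key assumptions.** The rates are translation covariant and satisfy $1\le c_b\le\lambda$. Each $c_b$ depends on the sites within a fixed distance of $b$, but not on the two sites of $b$.

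The Bernoulli product measures are then reversible. Their expectations are written $\langle\cdot\rangle_\rho$, and $\chi(\rho)=\rho(1-\rho)$. For a local $\mathbb R^d$-valued function $F$, set
$$\omega^F_b=\nabla_b\Big(\sum_x x\,\eta_x+\sum_y\theta_yF\Big),\qquad m_F(\rho)=\frac12\sum_{i=1}^d\big\langle c_{b_i}\,\omega^F_{b_i}\otimes\omega^F_{b_i}\big\rangle_\rho .$$
The mobility matrix is given by the variational form of the Green–Kubo formula [12],
$$p\cdot m(\rho)p=\inf_F\,p\cdot m_F(\rho)p .$$
The matrix $D=m/\chi$ is the diffusivity in the hydrodynamic limit [8]. The choice $F=0$ gives the *static* mobility $m_0$. One has $\chi\,\mathrm{Id}\le m\le m_0\le\lambda\chi\,\mathrm{Id}$. At $\rho=0,1$ we put $D=\mathrm{Id}$.

The model is of *gradient* type if each current $j_i=c_{b_i}(\eta_0-\eta_{e_i})$ equals $\sum_k(h_{ik}-\theta_{e_k}h_{ik})$ for some local functions $h_{ik}$. This holds if and only if $m\equiv m_0$ [13].

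A non-gradient example in $d=1$ is $c_{\{x,x+1\}}=1+\eta_{x-1}\eta_{x+2}$. Indeed, the total current vanishes identically for a gradient model, whereas here it equals $1$ when exactly the sites $0,1,3$ are occupied.

### 2.2 Computational strategy

Fix $\gamma\in C_c^2((0,1)^d)$ with $\int|\nabla\gamma|^2=1$. Let $\ell$ divide $L$, and tile the torus by cubes $Q=z+\{0,\dots,\ell-1\}^d$. Put $\gamma_Q(x)=\gamma((x-z)/\ell)$ on $Q$ and zero elsewhere. The observables are
$$G_Q=\ell^{1-d/2}\sum_x\gamma_Q(x)\eta_x,\qquad \rho_Q=\ell^{-d}\sum_{x\in Q}\eta_x .$$

All times are microscopic, and $T=n\tau$ with $n\in\mathbb N$. A *window* $w$ consists of a cube $Q$ and an interval $I=[t,t+\tau]$, with $t\in\{0,\tau,\dots,T-\tau\}$. For each window we record
$$X_w=\frac{G_Q(\eta_{t+\tau})-G_Q(\eta_t)}{\sqrt{2\tau}},\qquad \rho_w=\rho_Q(\eta_t).$$
Apart from the discretisation of $\int|\nabla\gamma|^2$, $X_w^2$ is the quotient used in the sequential method of [1], with $h=\tau/L^2$. For each observed density $\rho$, the estimator is
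$$\hat m(\rho)=\text{the mean of }X_w^2\text{ over the windows with }\rho_w=\rho .$$
It uses no knowledge of the rates.

For a matrix function $g$, write $g^\gamma(\rho)=\int\nabla\gamma\cdot g(\rho)\nabla\gamma$. Thus $m^\gamma=m$ for isotropic models, and in general $d(d+1)/2$ suitable test functions determine $m$. With $\operatorname{Av}$ denoting the average over all windows, we measure the error by
$$\operatorname{Err}(g)=\sup_{\eta_0}\ \mathbb E_{\eta_0}\operatorname{Av}\big|\hat m(\rho_w)-g^\gamma(\rho_w)\big| .$$
Each density is therefore weighted by how often it is observed. Division by $\chi$ turns a bound on $\operatorname{Err}(m)$ into one for the diffusivity, on any compact range of densities in $(0,1)$. Set
$$\varepsilon=\frac{\tau}{\ell^2}+\frac{\tau\ell^d}{T}+\frac{\ell^2}{T}+\frac1\ell .$$

**Theorem 1.** *There are $\alpha>0$ and $C<\infty$, depending only on $d$, the rates and $\gamma$, such that each of the following holds whenever the base of the power on its right-hand side is at most $1/C$.*

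*(a) For every model, $\operatorname{Err}(m)\le C(\varepsilon+1/\tau)^\alpha$.*

*(b) For gradient models, $\operatorname{Err}(m)\le C\varepsilon^{1/2}$.*

*(c) For every model, $\operatorname{Err}(m_0)\le C(\varepsilon+\tau)^{1/2}$.*

**Theorem 2.** *Consider any sequence of parameters with $\ell\to\infty$ and $\ell^2/T\to0$. Then $\operatorname{Err}(m)\to0$ if and only if*
$$\tau/\ell^2\to0,\qquad \tau\ell^d/T\to0,\qquad\text{and either $\tau\to\infty$ or the model is of gradient type.}$$

For example, take one unit of macroscopic time, $T\simeq L^2$, with $\ell\simeq L^a$, $0<a<1$, and $\tau\simeq L^b$. For a non-gradient model the method is consistent exactly when $0<b<\min(2a,\,2-ad)$, and the error is then a negative power of $L$.

Part (c) shows that a vanishing lag measures $m_0$ instead of $m$. The default parameters of [1] correspond to $\tau=10^{-3}$. The discrepancy could not appear in the tests made there, since $m=m_0$ for gradient models.

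## 3 Estimates in terms of entropy production

Let $\nu$ be the uniform measure on configurations, and let $f_t$ be the density of the law of $\eta_t$ with respect to $\nu$. The initial law is arbitrary. Define
$$\mathcal D_{xz}(t)=E_\nu\big(\nabla_{xz}\sqrt{f_t}\big)^2,\qquad \sigma_Q(t)=\ell^{-d}\sum_{b\cap Q\ne\emptyset}\mathcal D_b(t),\qquad \sigma_w=\frac1\tau\int_I\sigma_Q .$$
The entropy $E_\nu f_t\log f_t$ lies in $[0,L^d\log2]$, and its derivative is at most $-2\sum_b\mathcal D_b$. Each bond meets at most two cubes. Hence
$$\Big(\frac\ell L\Big)^d\sum_Q\int_0^\infty\sigma_Q\,dt\le1,\qquad\text{and so}\qquad \operatorname{Av}\sigma_w\le\frac1T. \tag{1}$$
This is the only information on the law of the process that the error bounds require.

### 3.1 Time integrals

A *form* is a family of functions $\omega_b$ with $\omega_b(\eta^b)=-\omega_b(\eta)$. Put
$$\mathcal A(\omega)=\sum_bc_b\omega_b,\qquad q(\omega)=\sum_bc_b\omega_b^2,\qquad \|\omega\|=\sup_{b,\eta}|\omega_b(\eta)| .$$
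In particular, $\mathcal A(\nabla U)=\mathcal LU$.

**Lemma 3.** *Let $\omega$ vanish outside a set $B$ of bonds meeting $Q$. For every bounded time interval $J$,*
$$\mathbb E\Big(\int_J\mathcal A(\omega)\,ds\Big)^2\le C\,\mathbb E\int_Jq(\omega)\,ds+C\|\omega\|^2|B||J|\,\ell^d\int_J\sigma_Q\,ds. \tag{2}$$
*If $\omega=\nabla U$ and $J=[s,s']$, then also*
$$\mathbb E\big(U(\eta_{s'})-U(\eta_s)\big)^2\le C\|\omega\|^2|B||J|\Big(1+\ell^d\int_J\sigma_Q\Big). \tag{3}$$

*Proof.* We adapt the forward–backward decomposition of Lyons and Zheng [14]. By continuity we may assume that $J$ is bounded away from time $0$. Then $f_s>0$ on all configurations whose particle number has positive probability.

Put $r_b=f_s(\eta^b)/f_s(\eta)$ and $S_b=\mathbf 1\{1/2\le r_b\le2\}$. The indicator $S_b$ is invariant under $\eta\mapsto\eta^b$, so $S_b\omega_b$ is a time-dependent form. Let $N$ be the sum of $S_b\omega_b$ over the jumps in $J$, evaluated just before each jump.

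The time-reversed process is Markov with rates $c_br_b$, and time reversal changes $N$ into $-N$. Therefore
$$M=N-\int_J\sum_bc_bS_b\omega_b\,ds,\qquad M^*=-N-\int_J\sum_bc_br_bS_b\omega_b\,ds$$
are increments of a forward and a backward martingale. Since $r_bS_b\le2$, both have second moment at most $2\mathbb E\int_Jq(\omega)$. Adding the two identities gives
$$2\int_J\mathcal A(\omega)=-M-M^*+\int_J\sum_bc_b\omega_b\big[(1-r_b)S_b+2(1-S_b)\big].$$
The square bracket is at most $7|1-\sqrt{r_b}|$ in absolute value, and $\mathbb E(1-\sqrt{r_b})^2=\mathcal D_b$. The Cauchy–Schwarz inequality on $J\times B$ now gives (2). Dynkin's formula and $q(\omega)\le\lambda\|\omega\|^2|B|$ give (3). ∎

### 3.2 Spatial sums

The next lemma replaces the assumption of local equilibrium. It is a quantitative form of the block estimates of [10], proved by an integration by parts in the spirit of Stein's method [15]. We write $N_\Lambda$ for the number of particles in $\Lambda$.

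**Lemma 4.** *Let $S$ be a set of $k$ sites. For $y$ in a subset of $Q$, let $\Psi_y$ depend on the sites of $S+y\subset Q$, with $|\Psi_y|\le H$. The following hold at every time.*

*(a) Let $\Lambda\supset S$ be a cube of side $R$, with $R^d\ge2k$ and $\Lambda+y\subset Q$ for all these $y$. Then*
$$\mathbb E\Big(\sum_y\big(\Psi_y-E_\nu[\Psi_y\mid N_{\Lambda+y}]\big)\Big)^2\le Ck^2H^2\ell^d\big(1+R^2\ell^d\sigma_Q\big).$$

*(b) If $\ell^d\ge2k$, then*
$$\mathbb E\Big(\sum_y\big(\Psi_y-\langle\Psi_y\rangle_{\rho_Q}\big)\Big)^2\le Ck^4H^2\ell^d\big(1+\ell^{d+2}\sigma_Q\big).$$
*Here $\Psi_y$ may also depend on $\rho_Q$, as a parameter that is held fixed in the expectation $\langle\cdot\rangle$.*

*Proof.* Put $\Lambda_y=\Lambda+y$ in case (a), and $\Lambda_y=Q$, $R=\ell$ in case (b). Let
$$W=\sum_y\big(\Psi_y-E_\nu[\Psi_y\mid N_{\Lambda_y}]\big).$$
All exchanges below take place within $Q$, so they preserve $\rho_Q$.

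We first record a Lipschitz bound. Add a particle at a uniformly chosen hole of a uniform configuration in $\Lambda_y$. The chosen site is uniformly distributed on $\Lambda_y$, so in case (a)
$$\big|E_\nu[\Psi_y\mid N_{\Lambda_y}=N+1]-E_\nu[\Psi_y\mid N_{\Lambda_y}=N]\big|\le2kHR^{-d}. \tag{4}$$
An exchange within $Q$ affects at most $2k$ of the $\Psi_y$. It affects at most $2R^d$ of the conditional expectations in case (a), and none in case (b). Thus $|\nabla_{xz}W|\le8kH$.

Next, enumerate $S+y$ as $x_1,\dots,x_k$. Choose $z_i$ independently and uniformly in $\Lambda_y\setminus\{x_{i+1},\dots,x_k\}$. Define $h_0=\Psi_y$ and $h_i(\eta)=h_{i-1}(\eta^{x_iz_i})$. This is the usual sequential construction of a uniform permutation, so the mean of $h_k$ over the $z_i$ is $E_\nu[\Psi_y\mid N_{\Lambda_y}]$. Telescoping $h_0-h_k$, averaging, and summing over $y$, we obtain a representation
$$W=-\sum_\iota a_\iota\nabla_{x_\iota z_\iota}h_\iota,\qquad a_\iota\ge0,\quad |h_\iota|\le H,\quad\sum_\iota a_\iota\le k\ell^d .$$
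A given ordered pair $(x,z)$ carries total weight at most $2kR^{-d}$, and occurs only if $|x-z|_\infty<R$.

Join $x$ to $z$ within $Q$ by changing one coordinate at a time. The exchange of $x$ and $z$ is a product of neighbour exchanges that uses each bond of this path at most twice. Hence $\mathcal D_{xz}\le CR\sum_{b\in\text{path}}\mathcal D_b$. Each bond lies on at most $CR^{d+1}$ of the paths, so
$$\sum_\iota a_\iota\mathcal D_{x_\iota z_\iota}\le CkR^2\ell^d\sigma_Q .$$

Finally, write $g=\sqrt{f_t}$, and let a prime denote evaluation at $\eta^{xz}$. Then
$$\nabla_{xz}(Wg^2)=(W'-W)gg'+(W'g'+Wg)(g'-g).$$
Since $\nabla_{xz}$ is self-adjoint in $L^2(\nu)$,
$$\mathbb EW^2=-\sum_\iota a_\iota E_\nu\big[h_\iota\nabla_{x_\iota z_\iota}(Wg^2)\big]\le8k^2H^2\ell^d+CkHR\,\ell^d\sigma_Q^{1/2}(\mathbb EW^2)^{1/2}.$$
This proves (a). For (b), note in addition that $|E_\nu[\Psi_y\mid N_Q]-\langle\Psi_y\rangle_{\rho_Q}|\le k^2H\ell^{-d}$, by comparing sampling with and without replacement. ∎

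## 4 Error of the method

### 4.1 Correctors

Let $K$ be a power of $3$, and let $\Lambda$ be the centred cube of side $K$. Put $B(\Lambda)=\{\{x,x+e_i\}:x\in\Lambda,\ 1\le i\le d\}$. The letter $P$ denotes a quantity bounded by $CK^C$, which may change from line to line.

**Lemma 5.** *There is $\beta>0$ such that, for every $K$, there are local $\mathbb R^d$-valued functions $F$ and $u$, with ranges and supremum norms at most $P$, with the following properties.*

*(i) $\sup_\rho|m_F-m|\le CK^{-\beta}$. Moreover, $F=F_K-E_\nu[F_K\mid N_{\Lambda'}]$, where $\Lambda'$ is a cube of side at most $P$, $|F_K|\le P$, and $F_K$ depends only on a subset of $\Lambda'$ containing at most half of its sites.*

*(ii) For $j=1,\dots,d$, $\ \sum_{b\in B(\Lambda)}c_b\nabla_bu_j=\sum_{x\in\Lambda}(\eta_x-\eta_{x+e_j})$.*

*(iii) With $\omega^*_b=|\Lambda|^{-1}\sum_{y:\,b\in B(\Lambda)+y}\nabla_b\theta_yu$,*
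$$\sup_\rho\sum_i\big\langle c_{b_i}\,|\omega^F_{b_i}-D(\rho)\omega^*_{b_i}|^2\big\rangle_\rho\le CK^{-\beta}.$$

The proof is in the Appendix. The function $F$ is an approximate corrector, and $\omega^*$ is a flux whose divergence is an exact gradient. For a Thomson-type principle dual to the variational formula for $m$, see [16].

In what follows, $F$ is either this function or $F=0$. In the latter case $P$ is a constant. We assume $P\varepsilon^{1/2}\le1$. Then $\tau\le\ell^2$, and $\ell$ is so large that all the functions built from $\gamma_Q$, $F$ and $u$ depend only on sites well inside $Q$.

Fix a window, and put
$$\varepsilon_w=\tau/\ell^2+1/\ell+(\tau\ell^d+\ell^2)\sigma_w .$$
By (1), $\operatorname{Av}\varepsilon_w\le\varepsilon$ and $\operatorname{Av}\varepsilon_w^{1/2}\le\varepsilon^{1/2}$.

On $Q$, let $a(y)=\ell^{-d/2}(\nabla\gamma)((y-z)/\ell)$, and define
$$Z=\sum_ya(y)\cdot\theta_yF,\qquad \widehat G=G_Q+Z .$$
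Taylor's formula gives, for $b=\{x,x+e_i\}$,
$$\nabla_b\widehat G=a(x)\cdot\omega_b^F+O(P\ell^{-d/2-1}). \tag{5}$$
By Dynkin's formula,
$$X_w=M_w+r_w,\qquad \sqrt{2\tau}\,r_w=\int_I\mathcal L\widehat G\,ds-Z(\eta_{t+\tau})+Z(\eta_t). \tag{6}$$
Here $M_w$ is a martingale increment over $I$ with predictable bracket
$$V_w=\frac1{2\tau}\int_Iq(\nabla\widehat G)\,ds .$$

### 4.2 The martingale part

We claim that
$$\operatorname{Err}(m_F)\le P\varepsilon^{1/2}+C\big(\delta_r+\delta_r^{1/2}\big),\qquad \delta_r=\sup_{\eta_0}\operatorname{Av}\mathbb E\,r_w^2. \tag{7}$$

To establish this, we first identify the bracket. By (5), $\frac12q(\nabla\widehat G)$ equals $\sum_x\Psi_x+O(P/\ell)$, where
$$\Psi_x=\tfrac12\sum_i c_{\{x,x+e_i\}}\big(a(x)\cdot\omega^F_{\{x,x+e_i\}}\big)^2,\qquad |\Psi_x|\le P\ell^{-d}.$$
A Riemann sum gives $\sum_x\langle\Psi_x\rangle_\rho=m_F^\gamma(\rho)+O(P/\ell)$. Lemma 4(b) therefore yields
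$$\mathbb E\big|\tfrac12q(\nabla\widehat G)-m_F^\gamma(\rho_Q)\big|\le P\big(\ell^{-1}+\ell^2\sigma_Q\big)^{1/2}.$$

The density $\rho_Q$ changes only across $C\ell^{d-1}$ bonds, in steps of $\ell^{-d}$. For $s\in I$, (3) thus gives
$$\mathbb E(\rho_Q(\eta_s)-\rho_w)^2\le C\tau\ell^{-d-1}(1+\tau\ell^d\sigma_w)\le C\varepsilon_w .$$
The polynomial $m_F^\gamma$ has Lipschitz constant at most $P$. Consequently,
$$\frac1\tau\int_I\mathbb E\big|\tfrac12q(\nabla\widehat G)(\eta_s)-m_F^\gamma(\rho_w)\big|\,ds\le P\varepsilon_w^{1/2}. \tag{8}$$
In particular, $\operatorname{Av}\mathbb E|V_w-m_F^\gamma(\rho_w)|\le P\varepsilon^{1/2}$ and $\operatorname{Av}\mathbb EM_w^2\le C$.

We turn to the statistical error. We have $V_w\le P$, the jumps of the martingale are at most $P(\tau\ell^d)^{-1/2}$, and they occur at rate at most $C\ell^d$. The Burkholder–Rosenthal inequality gives
$$\mathbb E(M_w^2-V_w)^2\le P\big(1+(\tau\ell^d)^{-1}\big).$$
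For a fixed cube and a fixed $\rho$, the variables $\mathbf 1\{\rho_w=\rho\}(M_w^2-V_w)$ are martingale differences in $t$, because $\rho_w$ is known at the start of $I$. There are $\ell^d+1$ possible values of $\rho$. Orthogonality in $t$ and the Cauchy–Schwarz inequality in $\rho$ give
$$\sum_\rho\mathbb E\big|\operatorname{Av}\mathbf 1\{\rho_w=\rho\}(M_w^2-V_w)\big|\le P\Big(\frac{\ell^d+1/\tau}{n}\Big)^{1/2}\le P\varepsilon^{1/2}. \tag{9}$$

By the definition of $\hat m$,
$$\operatorname{Av}|\hat m(\rho_w)-m_F^\gamma(\rho_w)|=\sum_\rho\big|\operatorname{Av}\mathbf 1\{\rho_w=\rho\}\big(X_w^2-m_F^\gamma(\rho_w)\big)\big| .$$
Now (7) follows from (8), (9) and $|X_w^2-M_w^2|\le r_w^2+2|r_wM_w|$.

### 4.3 The remainder: proof of Theorem 1

We use the following consequence of Lemma 4(b). Let $\Psi$ be a fixed local function. Suppose that $\sum_x\psi(x)=0$ and $|\psi|\le C\ell^{-d/2-1}$, where $\psi$ is supported well inside $Q$ and may depend on $\rho_Q$. Then
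$$\frac1\tau\,\mathbb E\Big(\int_I\sum_x\psi(x)\theta_x\Psi\,ds\Big)^2\le C\int_I\big(\ell^{-2}+\ell^d\sigma_Q\big)\,ds\le C\varepsilon_w. \tag{10}$$

**Part (b).** Take $F=0$. Then
$$\mathcal LG_Q=\ell^{1-d/2}\sum_{x,i}\big(\gamma_Q(x+e_i)-\gamma_Q(x)\big)\theta_xj_i .$$
For a gradient model, a summation by parts writes this as a finite sum of expressions of the type in (10). Hence $\delta_r\le C\varepsilon$. Since $m=m_0$, (7) gives the result.

**Part (c).** Take $F=0$ again. The current $j_i$ is odd under an exchange. It therefore has mean zero given the particle number in any cube containing its support. Lemma 4(a), with fixed $R$, gives
$$\mathbb E(\mathcal LG_Q)^2\le C(1+\ell^d\sigma_Q). \tag{11}$$
Hence $\mathbb Er_w^2\le C(\tau+\varepsilon_w)$, and (7) applies.

**Part (a).** Take $F$ and $u$ from Lemma 5, and note that $\tau\ge1$. Define
$$\kappa_b=|\Lambda|^{-1}\sum_{y:\,b\in B(\Lambda)+y}a(y)\cdot D(\rho_Q)\nabla_b\theta_yu,\qquad \xi=\nabla\widehat G-\kappa .$$
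These are forms, since $\rho_Q$ is unchanged by exchanges across the bonds on which $\kappa$ is non-zero. We have $\mathcal L\widehat G=\mathcal A(\kappa)+\mathcal A(\xi)$, so (6) leaves three terms to estimate.

*The gradient term.* Let $\bar a(x)$ be the mean of $a$ over $x-\Lambda$. By Lemma 5(ii),
$$\mathcal A(\kappa)=\sum_x\psi(x)\eta_x,\qquad\psi(x)=\sum_je_j\cdot D(\rho_Q)\big(\bar a(x)-\bar a(x-e_j)\big).$$
Thus (10) applies, and $\tau^{-1}\mathbb E(\int_I\mathcal A(\kappa))^2\le C\varepsilon_w$.

*The non-gradient term.* As in (5),
$$\xi_b=a(x)\cdot\big(\omega_b^F-D(\rho_Q)\omega_b^*\big)+O(P\ell^{-d/2-1}).$$
Apply Lemma 4(b) to $q(\xi)$ as in Subsection 4.2, and bound the equilibrium expectation by Lemma 5(iii). This gives
$$\frac1\tau\,\mathbb E\int_Iq(\xi)\,ds\le CK^{-\beta}+P\varepsilon_w^{1/2}.$$
Since $\|\xi\|\le P\ell^{-d/2}$, (2) yields
$$\frac1\tau\,\mathbb E\Big(\int_I\mathcal A(\xi)\Big)^2\le CK^{-\beta}+P\varepsilon_w^{1/2}+P\tau\ell^d\sigma_w .$$

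*The boundary term.* By Lemma 5(i), Lemma 4(a) applies to $Z$ and gives
$$\mathbb EZ(\eta_s)^2\le P\big(1+\ell^d\sigma_Q(s)\big). \tag{12}$$
We control $\sigma_Q$ only after integration in time, so a further step is needed at the observation times. Let $t_*$ be an endpoint of $I$, and let $J\subset I$ be the adjacent interval of length one. Then
$$Z(\eta_{t_*})^2\le2\int_J\Big[Z(\eta_s)^2+\big(Z(\eta_s)-Z(\eta_{t_*})\big)^2\Big]ds .$$
By (12), and by (3) with $\|\nabla Z\|\le P\ell^{-d/2}$, the expectation is at most $P(1+\tau\ell^d\sigma_w)$. After division by $\tau$ it is at most $P(1/\tau+\varepsilon_w)$.

Put $\delta=\varepsilon+1/\tau$. Averaging the three estimates over the windows gives
$$\delta_r\le CK^{-\beta}+P\delta^{1/2}.$$
All the quantities $P$ above are bounded by one expression $C_0K^{C_0}$. Let $K$ be the largest power of $3$ with $C_0K^{C_0}\le\delta^{-1/4}$. For small $\delta$, (7) and Lemma 5(i) give
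$$\operatorname{Err}(m)\le C\big(K^{-\beta}+\delta^{1/4}\big)^{1/2}\le C\delta^\alpha .\qquad∎$$

### 4.4 Gaussian fluctuations

The Gaussian hypothesis of [1] is now a consequence, in the following empirical sense.

**Corollary 6.** *Let $\varphi$ be bounded, with three bounded derivatives. Replace $X_w^2$ by $\varphi(X_w)$ in the estimator, and $m^\gamma(\rho)$ by the mean of $\varphi$ under the centred normal law with variance $m^\gamma(\rho)$. Then Theorem 1(a) still holds, with $C$ depending on $\varphi$.*

*Proof.* Replacing $X_w$ by $M_w$ costs $C\delta_r^{1/2}$. Replacing $\varphi(M_w)$ by its conditional mean at time $t$ costs $C\varepsilon^{1/2}$, as in (9).

Let $v=m_F^\gamma(\rho_w)$. For $0\le s\le\tau$, let $U(s,x)$ be the mean of $\varphi$ under the normal law with mean $x$ and variance $v(1-s/\tau)$. Apply Itô's formula to $U$ along the martingale, and expand the jumps to second order. The conditional mean of $\varphi(M_w)$ then differs from $U(0,0)$, in $L^1$, by at most $C$ times the left-hand side of (8), plus $P(\tau\ell^d)^{-1/2}$.

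The Gaussian mean is Lipschitz in the variance, so $v$ may be replaced by $m^\gamma(\rho_w)$ at cost $CK^{-\beta}$. Choose $K$ as before. ∎

## 5 Parameter dependence: proof of Theorem 2

Sufficiency follows from Theorem 1(a) and (b). For necessity, assume $\operatorname{Err}(m)\to0$. Since $\operatorname{Av}\hat m(\rho_w)=\operatorname{Av}X_w^2$, every initial law satisfies
$$\big|\mathbb E\operatorname{Av}\big(X_w^2-m^\gamma(\rho_w)\big)\big|\le\operatorname{Err}(m). \tag{13}$$

In the first two subsections we start from the Bernoulli measure of density $\rho\in(0,1)$. Then $\sigma_Q=0$, and $v(\tau):=\mathbb EX_w^2$ depends neither on $w$ nor on $T$. By Lemma 5(i), $m$ is continuous, so (13) forces $v(\tau)\to m^\gamma(\rho)$.

Let $\mu$ be the spectral measure of $G_Q-\langle G_Q\rangle_\rho$ for $-\mathcal L$. Put $\Phi(x)=(1-e^{-x})/x$, with $\Phi(0)=1$. Then
$$v(\tau)=\int\Phi(\tau s)\,s\,\mu(ds). \tag{14}$$

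### 5.1 The lag must be shorter than $\ell^2$

Suppose that $\tau\ge c\ell^2$ along a subsequence, for some $c>0$. Fix $K$. By (12), replacing $G_Q$ by $\widehat G$ changes $v(\tau)^{1/2}$ by $o(1)$.

The spectral measure of the centred $\widehat G$ has total mass $\ell^2(\chi\int\gamma^2+o(1))$. Its first moment is $\frac12\langle q(\nabla\widehat G)\rangle_\rho$, which tends to $m_F^\gamma(\rho)$. Apply Jensen's inequality to the concave function $s\mapsto1-e^{-\tau s}$, and then let $K\to\infty$. We obtain
$$\limsup v(\tau)\le m^\gamma(\rho)\,\Phi\Big(\frac{c\,m^\gamma(\rho)}{\chi(\rho)\int\gamma^2}\Big)<m^\gamma(\rho),$$
a contradiction. Hence $\tau/\ell^2\to0$.

### 5.2 The lag must diverge for non-gradient models

Choose $\rho$ with $m_0(\rho)\ne m(\rho)$. The matrix $\int\nabla\gamma\otimes\nabla\gamma$ is positive definite and $m_0\ge m$, so $m_0^\gamma(\rho)>m^\gamma(\rho)$. Suppose that $\tau\le\tau_0$ along a subsequence.

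The measures $s\,\mu(ds)$ have mass tending to $m_0^\gamma(\rho)$, and bounded first moments by (11). Along a further subsequence they converge weakly to a measure $\pi$ of mass $m_0^\gamma(\rho)$.

For a fixed large lag $\tau_1$, apply Theorem 1(a) with $T$ so large that $\varepsilon\to0$. With (13) and (14), this gives
$$\Big|\int\Phi(\tau_1s)\,\pi(ds)-m^\gamma(\rho)\Big|\le C\tau_1^{-\alpha}.$$
Letting $\tau_1\to\infty$ shows that $\pi(\{0\})=m^\gamma(\rho)$. Therefore $\pi$ has positive mass on $(0,\infty)$. Since $\Phi$ is positive and decreasing,
$$\liminf v(\tau)\ge m^\gamma(\rho)+\int_{(0,\infty)}\Phi(\tau_0s)\,\pi(ds)>m^\gamma(\rho),$$
again a contradiction.

### 5.3 The observation must be longer than $\tau\ell^d$

Put $\vartheta=\tau\ell^d/T=\ell^d/n$, and suppose that $\vartheta$ is bounded below by a positive constant along a subsequence. We know already that $\tau/\ell^2\to0$.

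Let $\bar\gamma$ be the mean of $\gamma_Q$ over $Q$. In every cube, occupy initially exactly the sites with $\gamma_Q(x)>\bar\gamma$, and run the process for all times. By periodicity and conservation of mass, $\mathbb E\rho_Q$ is constant in time. By periodicity and (1), $\int_0^\infty\sigma_Q\le1$.

Set $U=\ell^{-1-d/2}G_Q$ and $W=U-\bar\gamma\rho_Q$. Initially $W\ge c_0$, for a constant $c_0>0$. Lemma 4(b) gives
$$\mathbb EW^2\le C(\ell^{-d}+\ell^2\sigma_Q).$$
Hence there is a time $0<t_*\le C\ell^2$ at which $\mathbb E|W|\le c_0/2$. By this time $\mathbb EU$ has dropped by at least $c_0/2$.

Let $j=\lceil t_*/\tau\rceil$. By (3), the mean square change of $U$ between $t_*$ and $j\tau$ is at most $C\tau/\ell^2$, which tends to zero. Write $X_k$ for the increment $X_w$ in $Q$ that starts at time $k\tau$. The Cauchy–Schwarz inequality gives
$$\sum_{k<j}\mathbb EX_k^2\ge\frac{\ell^{d+2}}{2j\tau}\Big(\frac{c_0}3\Big)^2\ge c_1\ell^d ,$$
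with a constant $c_1>0$.

It remains to show that this initial excess cannot be compensated later. We have $j/n\le C\ell^2/T\to0$. Define
$$A_i=\frac1n\sum_{k=in}^{in+j-1}\mathbb EX_k^2,\qquad i\ge0,$$
so that $A_0\ge c_1\vartheta$. Apply (13) to the two runs of length $T$ that start at the times $iT$ and $iT+j\tau$, and subtract. This gives
$$|A_{i+1}-A_i|\le2\operatorname{Err}(m)+Cj/n\to0 .$$

On the other hand, (3) gives $\mathbb EX_w^2\le C(1+\ell^d\int_I\sigma_Q)$. The time intervals in the different $A_i$ are disjoint. For every fixed integer $p$ we thus find
$$p\,c_1\vartheta-o(1)\le\sum_{i<p}A_i\le C\vartheta+o(1),$$
with $C$ independent of $p$. This is impossible for $p>C/c_1$. Hence $\tau\ell^d/T\to0$, and Theorem 2 is proved. ∎

## 6 Conclusions and outlook

For the lattice gases considered here, one trajectory determines the Green–Kubo mobility at the densities it visits, however it is started. The lag must be long enough for the current correlations to decay, and short compared with the relaxation time $\ell^2$ of a cube. It must also be short enough for the deterministic drift to be dominated by the noise. For the worst initial configuration, this last requirement is exactly $\tau\ell^d\ll T$.

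Theorem 1 extends to boundary-driven systems. Add creation and annihilation of particles, at rates at most $\lambda$, on a set $\Sigma$ of sites. Use only the cubes that avoid $\Sigma$, and assume that these are at least half of all cubes. Each site of $\Sigma$ adds at most $\lambda$ to the derivative of the entropy, and Lemmas 3 and 4 are unaffected. The theorem therefore holds with $1/T$ replaced by $1/T+|\Sigma|/L^d$ in $\varepsilon$.

Several questions remain. The exponent $\alpha$ depends on the rate in [9] and is not claimed to be optimal. The results concern time averages, so they do not contain the fixed-time ensemble estimate of [5]. Zero range processes and non-product Gibbs measures are not covered.

## Appendix: Homogenisation results and proof of Lemma 5

We use two results of Funaki, Gu and Wang [9], whose conductivity is $2m$ in our notation. Under the assumptions of Subsection 2.1 there are $\beta\in(0,1]$ and $C$ such that the following hold for the cubes $\Lambda$ of Subsection 4.1.

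**(H1)** There is $F_K$, depending only on the sites of $\Lambda$, with
$$\|F_K\|_\infty\le CK^C,\qquad \sup_\rho|m_{F_K}-m|\le CK^{-\beta}.$$
This is their Theorem 1.3, together with the supremum bound for the density-free corrector constructed in its proof.

**(H2)** Define the symmetric matrix $D_*(\rho)$ by
$$p\cdot D_*^{-1}p=\frac1{\chi|\Lambda|}\sup_{v\text{ local}}\sum_{b\in B(\Lambda)}\Big\langle\nabla_b\Big(\sum_x(p\cdot x)\eta_x\Big)\nabla_bv-\tfrac12c_b(\nabla_bv)^2\Big\rangle_\rho .$$
Then $\chi|D_*-D|\le CK^{-\beta}$ for all $\rho\in(0,1)$. This is the convergence rate of their dual quantity, which underlies their Theorem 1.5.

**Part (i).** Let $\Lambda'$ be a centred cube of side $R\ge2K$, and put $F=F_K-E_\nu[F_K\mid N_{\Lambda'}]$. An exchange across a bond changes the particle number in at most $2R^{d-1}$ translates of $\Lambda'$. By (4),
$$|\omega^F_b-\omega_b^{F_K}|\le CK^d\|F_K\|_\infty/R .$$
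This is at most $1/K$ for a suitable $R\le P$. Since $m_{F_K}$ is bounded, $|m_F-m_{F_K}|\le C/K$, and (i) follows from (H1).

**Part (ii).** Let $\mathcal L_\Lambda=\sum_{b\in B(\Lambda)}c_b\nabla_b$, and let $g_j$ be the right-hand side in (ii). Each communicating class of $\mathcal L_\Lambda$ has at most $e^{CK^d}$ elements and a uniform invariant measure, under which $g_j$ has mean zero. The spectral gap on each class is at least $1/P$, by comparison with the Bernoulli–Laplace model [17]. Hence
$$\|e^{s\mathcal L_\Lambda}g_j\|_\infty\le\|g_j\|_\infty\min\big(1,e^{CK^d-s/P}\big).$$
The function $u_j=-\int_0^\infty e^{s\mathcal L_\Lambda}g_j\,ds$ solves (ii), has range at most $CK$, and is bounded by $P$.

**Part (iii).** For $\rho=0,1$ the expectations vanish, so let $0<\rho<1$. We have $g=\sum_{b\in B(\Lambda)}\nabla_b(\sum_xx\,\eta_x)$. Testing (ii) against a local function $v$ therefore gives
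$$\sum_{b\in B(\Lambda)}\langle c_b\nabla_bv\,\nabla_bu\rangle_\rho=\sum_{b\in B(\Lambda)}\Big\langle\nabla_bv\,\nabla_b\sum_xx\,\eta_x\Big\rangle_\rho. \tag{15}$$
Thus $p\cdot u$ is the maximiser in (H2). By Jensen's inequality and translation invariance,
$$\frac12\sum_i\langle c_{b_i}\omega^*_{b_i}\otimes\omega^*_{b_i}\rangle_\rho\le\frac1{2|\Lambda|}\sum_{b\in B(\Lambda)}\langle c_b\nabla_bu\otimes\nabla_bu\rangle_\rho=\chi D_*^{-1}.$$

On $B(\Lambda)$, each component of $\omega^F$ is the gradient of a local function, so (15) applies to it. We obtain
$$\frac12\sum_i\langle c_{b_i}\omega^F_{b_i}\otimes\omega^*_{b_i}\rangle_\rho=\frac12\sum_i\big\langle\omega^F_{b_i}\otimes e_i\,(\eta_0-\eta_{e_i})\big\rangle_\rho=\chi\,\mathrm{Id}.$$
In the last step $F$ does not contribute, because $\sum_y\langle\theta_yF\,(\eta_0-\eta_{e_i})\rangle_\rho=0$ by translation invariance.

With $\zeta=\omega^F-D\omega^*$, these two relations give
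$$\frac12\sum_i\langle c_{b_i}\zeta_{b_i}\otimes\zeta_{b_i}\rangle_\rho\le m_F-2m+\chi DD_*^{-1}D=(m_F-m)+\chi DD_*^{-1}(D-D_*).$$
Here $D\le\lambda\,\mathrm{Id}$, and $D_*^{-1}\le\mathrm{Id}$ because $c_b\ge1$. By (i) and (H2), the right-hand side has norm at most $CK^{-\beta}$. Taking the trace proves (iii). ∎
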